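\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=3cm, right=3cm, top=2.8cm, bottom=2.8cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{para}[lem]{}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{claim}{Claim}[lem]
\numberwithin{equation}{lem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
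\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Nis}{{\operatorname{Nis}}}
\renewcommand{\div}{\operatorname{div}}

\title[Higher zero-cycles with modulus]{Nisnevich descent for higher zero-cycles with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth quasi-projective variety of dimension $d$ over any field, and let $D$ be an effective divisor with simple normal crossing support. We show that the cycle map
\[\CH^{d+n}(X|D,n)\to H^d(X_\Nis,\sK^M_{d+n,X|D})\]
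is bijective for every $n\ge 1$. Hence these higher Chow groups with modulus satisfy Nisnevich descent, which is known to fail for $n=0$. For singular pairs the formula holds in the limit over all modifications, and this limit cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a variety of dimension $d$ over a field $k$, and let $D$ be an effective Cartier divisor with smooth complement $W$. Binda and Saito \cite{BS19} attached to $(X,D)$ a cycle complex with modulus, which generalizes both Bloch's complex and the additive complex of Bloch--Esnault \cite{BE03}. Its homology groups are the higher Chow groups with modulus, and its Nisnevich hypercohomology is motivic cohomology with modulus. The two are related by a map
\begin{equation}\label{intro:descent}
\CH^r(X|D,n)\to H^{2r-n}_{\mathcal M,\Nis}(X|D,\Z(r)).
\end{equation}
For $D=0$ it is bijective by Bloch's localization theorem \cite{Bloch94}. There is no such theorem for cycles with modulus, and it is a basic problem of the theory to decide when \eqref{intro:descent} is bijective.

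We consider this problem for higher zero-cycles, that is, for $r=d+n$. Over an $n$-dimensional local field this is the range relevant to class field theory, see \cite{KeS16} for $n=0$ and \cite{GKR} for the tame theory with $n=1$. Let $\sK^M_{r,X|D}$ be the logarithmic relative Milnor $K$-sheaf of R\"ulling--Saito \cite{RS18}, see \ref{para:sheaves}. There are natural maps
\[\xymatrix{
& \bigoplus_{x\in W_{(0)}}K^M_n(k(x))\ar[dl]_{\theta}\ar[dr]^{\pi}\\
H^d(X_\Nis,\sK^M_{d+n,X|D}) && \CH^{d+n}(X|D,n).}\]
Assume that $X$ is smooth and that $D$ has simple normal crossing support. It is proved in \cite{RS18} that $\theta$ then factors through $\pi$, and that the target of $\theta$ is the target of \eqref{intro:descent}. So descent for higher zero-cycles is equivalent to a Bloch formula. For a fixed divisor $D$ and integral coefficients, the following was known.
\begin{enumerate}[label=(\alph*)]
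\item The formula holds for $D=0$, see \cite{Kato86} and \cite{Akhtar}.
\item It holds for $X=\A^1_k$ and $D=(m+1)\cdot\{0\}$ if $\operatorname{char}(k)\ne 2$, by \cite{Ru07} and \cite{RS18}.
\item It fails for $n=0$, by Gupta--Krishna \cite{GK-dual}. In that degree one has to use the smaller sheaf of Kato--Saito \cite{KS86} instead, see \cite{BKS}, \cite{GK-idele}, \cite{RS-cyc}.
\end{enumerate}

We show that $n=0$ is the only exception.

\begin{thm}\label{thm:main}
Let $X$ be a normal integral quasi-projective scheme of dimension $d\ge1$ over a field $k$, let $D$ be an effective Cartier divisor with smooth complement, and let $n\ge 1$. There is a unique homomorphism
\[\psi_{X|D}: H^d(X_\Nis,\sK^M_{d+n,X|D})\to \CH^{d+n}(X|D,n)\]with $\psi_{X|D}\circ\theta=\pi$. Moreover:
\begin{enumerate}[label=(\arabic*)]
\item\label{main1} If $X$ is smooth and $D$ has simple normal crossing support, then $\psi_{X|D}$ is bijective, and so is \eqref{intro:descent} for $r=d+n$.
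\item\label{main2} In general the maps $\psi$ induce an isomorphism
\[\varinjlim_{X'} H^d(X'_\Nis,\sK^M_{d+n,X'|D'})\xrightarrow{\simeq}\CH^{d+n}(X|D,n).\]
Here $X'\to X$ runs over the projective birational morphisms with normal source which are isomorphisms over $W$, and $D'$ is the pullback of $D$.
\end{enumerate}
\end{thm}

The field may be imperfect, $X$ need not be proper, and resolution of singularities is not used. Example \ref{ex:singular} shows that $\psi_{X|D}$ can have a kernel when $D$ is an integral plane curve, so the limit in \ref{main2} is needed. Example \ref{ex:KS} shows that \ref{main1} is false for the sheaf of Kato--Saito.

As an application, R\"ulling's description of the additive higher Chow groups of a field extends to varieties of any dimension. We write $\bW_m\Omega^\bullet$ for the big de Rham--Witt complex.

\begin{cor}\label{cor:additive}
Let $Y$ be a smooth connected quasi-projective scheme of dimension $e$ over a field of characteristic $\ne 2$. For all $m,n\ge 1$ there is an isomorphism
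\[\CH^{e+n+1}\big(Y\times\A^1\,|\,(m+1)(Y\times\{0\}),\,n\big)\cong H^e(Y_\Nis,\bW_m\Omega^{e+n}_Y).\]
\end{cor}

We construct $\psi_{X|D}$ by induction on the dimension. In \S\ref{sec:curves} we check that $\pi$ satisfies a modulus condition on every curve. It therefore has local symbols along all branches of curves at a closed point $x\in D$. These branches are the closed points of the punctured henselization at $x$, a scheme of dimension $d-1$. The main step is Theorem \ref{thm:puncture}: on this scheme the local symbols again satisfy the modulus condition, for the \emph{same} divisor $D$ and with $n+1$ in place of $n$. This is a reciprocity law on surfaces, and it is where $n\ge1$ is needed. The induction is carried out in \S\ref{sec:inverse}.

Several ideas come from earlier work. The local symbols on curves are modelled on those of Rosenlicht--Serre \cite{Serre}. Higher local symbols for reciprocity sheaves over a perfect field were constructed by a different method in \cite{RS-HLS}. Lemma \ref{lem:lift} adapts the argument by which R\"ulling--Saito \cite[\S3]{RS-cyc} lift a function on a curve to a local cohomology class. Lemma \ref{lem:move} is a version of \cite[Theorem 2.5]{KS86}.

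\section{Relations on curves}\label{sec:curves}

We write $K_n$ for Milnor $K$-theory. The induction takes us outside the category of varieties, so we work with the following schemes.

\begin{para}\label{para:pair}
A \emph{pair} $(T,D)$ \emph{of dimension} $d\ge1$ consists of a scheme $T$ and an effective Cartier divisor $D$ on it, such that:
\begin{itemize}
\item $T$ is an integral, normal, excellent, Jacobson scheme over a field, and has an ample invertible sheaf;
\item all closed points of $T$ have codimension $d$, and $W=T\setminus D$ is regular.
\end{itemize}
The $(X,D)$ of Theorem \ref{thm:main} is a pair. For $y\in T$ let $T^*_y$ be the punctured spectrum of the henselization $\sO^h_{T,y}$. If $y$ has codimension $i\ge2$, then $(T_y^*,D)$ is a pair of dimension $i-1$. Here and below, pullbacks of $D$ are again denoted by $D$. On a scheme finite over $T$, every finite set of points lies in an affine open subset and hence has a semilocal ring.

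A \emph{curve} in $(T,D)$ is a finite morphism $C\to T$ with image not contained in $D$, where $C$ is normal, integral and of dimension one. We identify closed points of $C$ with valuations $v$ of $k(C)$. We write $k(C)_v$ for the henselization, $v(D)$ for the multiplicity of $D$ at $v$, and $C^\circ$ for the preimage of $W$. Set
\[G(C)=\{f\in k(C)^\times\mid v(f-1)\ge v(D)\text{ for all } v\notin C^\circ\},\qquad Z_n(T,D)=\bigoplus_{x}K_n(k(x)),\]
where $x$ runs over the closed points of $T$ lying in $W$. The tame symbols at the points of $C^\circ$, followed by norms, define
\[\partial_C:K_{n+1}(k(C))\to Z_n(T,D).\]
For a finite map of curves $C'\to C$ we have $\partial_{C'}=\partial_C\circ\Nm$.
\end{para}

\begin{defn}\label{defn:character}
A \emph{character of weight $n$} on $(T,D)$ is a homomorphism $\chi$ from $Z_n(T,D)$ to an abelian group $\Lambda$ such that
\[\chi(\partial_C\{a_0,a_1,\ldots,a_n\})=0\]
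for all curves $C$, all $a_0\in G(C)$ and all $a_1,\ldots,a_n\in k(C)^\times$.
\end{defn}

\begin{para}\label{para:CH}
Let $(X,D)$ be as in Theorem \ref{thm:main} and put $\square=\P^1\setminus\{1\}$. Recall from \cite{BS19} that an integral closed subscheme of $W\times\square^q$ is \emph{admissible} if it meets all faces properly, and if the inequality $D\le\sum_i\{y_i=1\}$ holds on the normalization of its closure in $X\times(\P^1)^q$. The group $\CH^{d+n}(X|D,n)$ is generated by the closed points of $W\times(\square\setminus\{0,\infty\})^n$. The relations are the boundaries of the admissible curves in $W\times\square^{n+1}$.

The isomorphisms $K_n(k(x))\cong\CH^n(k(x),n)$ of Nesterenko--Suslin and Totaro \cite{NS}, \cite{Totaro} define the surjection
\[\pi:Z_n(X,D)\to\CH^{d+n}(X|D,n).\]
They account for the admissible curves lying over a point of $W$. For any other admissible curve, the normalization $C$ of its closure is a curve in $(X,D)$, and the boundary corresponds to $\pm\partial_C\{y_1,\ldots,y_{n+1}\}$. These elements generate $\Ker\pi$.
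\end{para}

The graph of a tuple of functions need not meet the faces properly. So the following statement needs a proof.

\begin{prop}\label{prop:pi}
The map $\pi$ is a character of weight $n$.
\end{prop}

\begin{proof}
Let $C$ be a curve. We consider tuples $a=(a_0,\ldots,a_n)$ in $k(C)^\times$ with $a_0\in G(C)$, and put $E(a)=\pi(\partial_C\{a_0,\ldots,a_n\})$. Call $P\in C^\circ$ \emph{bad} for $a$ if at least two entries are non-units at $P$ and no entry takes the value $1$ at $P$. If there is no bad point, then either the symbol is trivial or the image of the graph of $a$ in $W\times\square^{n+1}$ is admissible. In both cases $E(a)=0$.

Let $\Sigma\subset C^\circ$ be the set of zeros and poles of $a_1,\ldots,a_n$. By approximation, $a_0$ is a product of elements of $G(C)$, each of which takes the value $1$ at all points of $\Sigma$ with at most one exception. Hence we may fix $P$ and assume that $a$ is \emph{$P$-special}, meaning that it has no bad point other than $P$.

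Let $U^1_P$ be the group of functions with value $1$ at $P$. Fix $i$. Choose $a_i'\in G(C)$ with $a_i'/a_i\in U^1_P$, such that $a_i'$ takes the value $1$ at every point of $C^\circ\setminus\{P\}$ where one of the other entries is a non-unit. The tuple with $a_i/a_i'$ in place of $a_i$ has no bad point. So replacing $a_i$ by $a_i'$ gives a $P$-special tuple with the same value of $E$. Two $P$-special tuples which are congruent modulo $U_P^1$ can be turned into the same tuple by performing this replacement on both, for $i=0,\ldots,n$ in turn. Choosing the entries one after the other, we also see that every congruence class contains a $P$-special tuple with all entries in $G(C)$. Thus $E$ induces a map
\[E_P:(k(C)^\times/U^1_P)^{n+1}\to\CH^{d+n}(X|D,n).\]
It is multilinear, as one sees by choosing the entry in question last, and it is skew-symmetric. It vanishes if at most one argument has non-zero valuation.

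We show that $E_P$ vanishes, for all $C$ and $P$ at once, by induction on the number of arguments of non-zero valuation. Let $\varpi$ be a uniformizer at $P$. It suffices to treat $E_P(\varpi,\varpi,b)$, where $b$ stands for the remaining arguments. Let $C'\to C$ be the double cover given by $\rho^2=-\varpi$, which may be inseparable, and let $P'$ be the point over $P$. We have $\Nm(\rho)=\varpi$ and $\Nm(G(C'))\subset G(C)$. Choose representatives of the last $n$ arguments on $C$ as above. Then choose a representative of $\rho$ in $G(C')$ with value $1$ over all their zeros and poles in $C^\circ\setminus\{P\}$. The projection formula gives
\[E_P(\varpi,\varpi,b)=E_{P'}(\rho,-\rho^2,b)=2E_{P'}(\rho,\rho,b)+E_{P'}(\rho,-1,b).\]
The first summand is zero by skew-symmetry, and the second by induction.
\end{proof}

\section{Local symbols and reciprocity on surfaces}\label{sec:surfaces}

In this section $\chi:Z_n(T,D)\to\Lambda$ is a character of weight $n\ge1$ on a pair $(T,D)$.

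\begin{para}\label{para:filtration}
Let $L$ be a field with a discrete valuation $v$, and let $m\ge1$. We denote by $U^mK_q(L)$ the subgroup generated by the symbols with an entry $f$ such that $v(f-1)\ge m$. We use two standard facts.
\begin{enumerate}[label=(\arabic*)]
\item\label{fil1} $\{U^iK_1(L),U^jK_1(L)\}\subset U^{i+j}K_2(L)$, see \cite[Lemma (4.1)]{BK}.
\item\label{fil2} If $L$ is complete and $L'/L$ is finite with ramification index $e$, then
\[\Nm(U^{em}K_q(L'))\subset U^mK_q(L),\]
see \cite[Proposition 2]{Kato83} and \cite{Morrow}.
\end{enumerate}
By the next lemma, \ref{fil2} also holds if the valuation ring is henselian and excellent.
\end{para}

\begin{lem}\label{lem:approx}
Let $\Sigma$ be a finite set of distinct discrete valuations of a field $F$, and let $m_v\ge1$ for $v\in\Sigma$. Put $G=\{f\in F^\times\mid v(f-1)\ge m_v\text{ for all }v\in\Sigma\}$, and let $F_v$ be the henselization or the completion. Then for $q\ge1$
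\[K_q(F)/\{G,K_{q-1}(F)\}\xrightarrow{\simeq}\bigoplus_{v\in\Sigma}K_q(F_v)/U^{m_v}K_q(F_v).\]
\end{lem}

\begin{proof}
For $q=1$ this is weak approximation. Denote the summands in this case by $M_v$. Let $x\in F\setminus\{0,1\}$ satisfy $v(x)\ge m_v$, and $w(1-x)\ge m_w$ for all $w\ne v$. Then $x$ lies in $M_v$ and $1-x$ lies in $\bigoplus_{w\ne v}M_w$. Subject to these inequalities, the two classes can be prescribed independently, and they run through generating sets of the two groups. Hence $\{M_v,M_w\}=0$ in $K_*(F)/(G)$ for $v\neq w$. A Steinberg relation in $F_v$ can be lifted to $F$ by an element which is very close to $1$ at the other valuations. So the inclusions of the $M_v$ induce an inverse map.
\end{proof}

\begin{para}\label{para:symbols}
Let $C$ be a curve in $(T,D)$. For $v\in C^\circ$ let $\chi_v:K_{n+1}(k(C)_v)\to\Lambda$ be the composition of the tame symbol, the norm and $\chi$. By Lemma \ref{lem:approx} there are unique homomorphisms
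\[\chi_v:K_{n+1}(k(C)_v)/U^{v(D)}K_{n+1}(k(C)_v)\to\Lambda,\qquad v\notin C^\circ,\]
such that
\begin{equation}\label{eq:rec}
\sum_{v\in C}\chi_v(\beta)=0\quad\text{for all }\beta\in K_{n+1}(k(C)).
\end{equation}
Let $C'\to C$ be a finite map of curves and let $v'$ be a point over $v$. Uniqueness and \ref{para:filtration}\ref{fil2} give
\begin{equation}\label{eq:norm}
\chi_{v'}=\chi_v\circ\Nm.
\end{equation}
\end{para}

\begin{para}\label{para:surface}
Let $S\to T$ be a finite morphism with image not contained in $D$, where $S$ is normal, integral and of dimension two. Put $F=k(S)$. A prime divisor $\Gamma\subset S$ is \emph{horizontal} if it is not contained in $D$. Its normalization is then a curve in $(T,D)$. The points of this curve over a closed point $z\in S$ are the \emph{branches} of $\Gamma$ at $z$. For $\beta\in K_{n+2}(F)$ we set
\[e_z(\beta)=\sum_{\Gamma\text{ horizontal}}\ \sum_{v\text{ branch of }\Gamma\text{ at }z}\chi_v(\operatorname{res}_\Gamma\beta),\]
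where $\operatorname{res}_\Gamma$ is the tame symbol. If $z\notin D$, then $e_z=0$, because the Gersten sequence of an excellent scheme is a complex \cite{Kato86}. Hence \eqref{eq:rec} gives
\begin{equation}\label{eq:sum}
\sum_{z\in D}e_z(\beta)=0.
\end{equation}
We will use the following observation repeatedly.
\begin{enumerate}[label=$(*)$]
\item\label{star} Let $v$ be a branch of $\Gamma$ at $z\in D$. Suppose that some entry $u$ of the symbol $\beta$ is a unit at the generic point of $\Gamma$ and satisfies $v(u_{|\Gamma}-1)\ge v(D)$. Then $v$ contributes zero to $e_z(\beta)$.
\end{enumerate}
In particular $e_z(\beta)=0$ if some entry lies in $1+I_D\sO_{S,z}$, where $I_D$ is the ideal of $D$.

We call $f\in F^\times$ \emph{deep} if $\ord_Y(f-1)\ge\ord_Y(D)$ for every component $Y$ of $D$ on $S$. Since $S$ is normal, a deep function which is a unit at $z\in D$ lies in $1+I_D\sO_{S,z}$.

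Fix a closed point $y\in S$ lying on $D$. For $g\in F^\times$ let $B(g)$ be the set of closed points of $D$, other than $y$, at which $g$ is not a unit. This set is finite if $g$ is a unit at the generic points of $D$. In the next two lemmas $\gamma$ is any tuple of $n$ elements of $F^\times$.
\end{para}

\begin{lem}\label{lem:disjoint}
If $f$ is deep and $B(f)\cap B(g)=\emptyset$, then $e_y\{f,g,\gamma\}=0$.
\end{lem}

\begin{proof}
Only finitely many horizontal prime divisors occur in the divisors of $f$, $g$ and the entries of $\gamma$. Choose $M\ge1$ with $M\ge v(D)$ for all their branches $v$ at points of $B(f)\cup\{y\}$. By the Chinese remainder theorem there is $u\in F^\times$ with
\[u\in1+\fm_y^M,\qquad ug\in1+\fm_z^M\quad\text{for all }z\in B(f).\]
By \ref{star} we have $e_y\{f,u,\gamma\}=0$, and $e_z\{f,ug,\gamma\}=0$ for $z\in B(f)$. The latter also holds at the remaining closed points $z\ne y$ of $D$, since there $f\in1+I_D\sO_{S,z}$. Now \eqref{eq:sum} gives $e_y\{f,ug,\gamma\}=0$, and the lemma follows.
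\end{proof}

The hypothesis of Lemma \ref{lem:disjoint} is global. We remove it by approximating both functions at $y$, one after the other.

\begin{lem}\label{lem:coprime}
Let $f$ be deep. Let $a\in\sO_{S,y}$ be a unit at the generic points of $D$ and of $\div(f)$. Then $e_y\{f,a,\gamma\}=0$.
\end{lem}

\begin{proof}
Let $t\in\sO_{S,y}$ be an equation of $D$. Write $f=b_1/b_2$, where $b_1,b_2\in\sO_{S,y}$ lie in no height one prime containing $a$. Choose $N$ with $\fm_y^N\subset(a,tb_1b_2)$. Choose $b_i'\in\sO_{S,y}$ with $b_i'\equiv b_i$ mod $\fm_y^N$, such that $b_i'$ is a unit at the points of $B(a)$ and at some closed point of each component of $D$. Put $f'=b_1'/b_2'$. Then $B(f')$ is finite and disjoint from $B(a)$. Enlarge $B(f')$ to a finite set $Z$ of closed points of $D$ which meets every component of $D$ and is disjoint from $B(a)\cup\{y\}$.

Let $\sC$ be the set of horizontal prime divisors occurring in the divisors of $f$, $f'$ and the entries of $\gamma$. Choose $L\ge1$ such that, for every branch $v$ at $y$ of every $\Gamma\in\sC$, we have $L\ge v(D)$, and also $L\ge v(a_{|\Gamma})$ if $a_{|\Gamma}\ne0$.

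Let $R$ be the semilocal ring of $S$ at $Z\cup\{y\}$. Let $\fm\subset R$ be the ideal of $y$ and $I\subset R$ the ideal of $D$. Then $a\in R$, and $aR+I$ contains a power of $\fm$. Choose $M>N$ with $\fm^M\subset\fm^L(aR+I)$. Finally choose $a'\in R$ with $a'\equiv a$ mod $\fm^M$ which is a unit at all points of $B(f)\cup Z$. We can write
\[a'=ua+c,\qquad u\in1+\fm^L,\quad c\in\fm^LI.\]
Since $a'$ is a unit and $c$ vanishes at the points of $Z$, we have $u\in R^\times$. The function
\[\phi=\frac{a'}{ua}=1+\frac{c}{ua}\]
is therefore deep, and it is a unit at the points of $Z$. In $K_{n+2}(F)$ we have
\[\{f,a,\gamma\}=\{f,a',\gamma\}-\{f,u,\gamma\}+\{\phi,f',\gamma\}-\{f/f',\phi,\gamma\}.\]
On the right, $e_y$ kills the first and the third symbol by Lemma \ref{lem:disjoint}. It kills the second by \ref{star}. For the last symbol, let $v$ be a branch at $y$ of a horizontal prime divisor $\Gamma$.

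Suppose that $a$ or $a'$ vanishes on $\Gamma$. Since $M>N$, Nakayama's lemma gives $(a',tb_1b_2)=(a,tb_1b_2)$ in $\sO_{S,y}$. This ideal contains $\fm_y^N$, and hence contains $b_i'-b_i$. So $b_i$ does not vanish on $\Gamma$, and $(b_i'/b_i)_{|\Gamma}\in1+t\sO_{\Gamma,y}$. Thus \ref{star} applies to the entry $f/f'$.

Suppose that neither $a$ nor $a'$ vanishes on $\Gamma$. Then $\phi$ is a unit along $\Gamma$, so $\Gamma$ can contribute only if $\Gamma\in\sC$. In that case $v(\phi_{|\Gamma}-1)\ge L+v(D)-v(a_{|\Gamma})\ge v(D)$. Thus \ref{star} applies to the entry $\phi$.
\end{proof}

\begin{prop}\label{prop:reciprocity}
Let $f\in F^\times$ satisfy $\ord_Y(f-1)\ge\ord_Y(D)$ for all components $Y$ of $D$ through $y$. Then $e_y(\{f\}\cdot\delta)=0$ for all $\delta\in K_{n+1}(F)$.
\end{prop}

\begin{proof}
Apply the Chinese remainder theorem in the semilocal ring of $y$ and of the generic points of the other components of $D$. We find $w_1,w_2\in1+I_D\sO_{S,y}$ such that $fw_1/w_2$ is deep. By \ref{star} we may thus assume that $f$ is deep. Let $\Sigma$ be the set of generic points of $D$ and of $\div(f)$.

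\begin{claim}\label{claim:unit}
The group $K_{n+1}(F)$ is generated by symbols whose first entry is a unit at all points of $\Sigma$.
\end{claim}

Since $n\ge1$, it suffices to prove this for $K_2(F)$. For $i\in\Sigma$ choose a uniformizer $\varpi_i$ at $i$ which takes the value $1$ at the other points of $\Sigma$. These elements, together with the units at $\Sigma$, generate $F^\times$. We have $\{\varpi_i,\varpi_i\}=\{-1,\varpi_i\}$. For $i\ne j$ the element
\[w=1-(1-\varpi_i)(1-\varpi_j)=\varpi_j+\varpi_i(1-\varpi_j)\]
is a unit at $\Sigma$. The Steinberg relation $\{\varpi_j/w,\varpi_i(1-\varpi_j)/w\}=0$ shows that $\{\varpi_j,\varpi_i\}$ lies in $\{w,F^\times\}$. This proves the claim.

A function which is a unit at $\Sigma$ is a quotient of two elements of $\sO_{S,y}$ with the same property. We conclude by Lemma \ref{lem:coprime}.
\end{proof}

\begin{para}\label{para:puncture}
Assume $d\ge2$ and let $x\in D$ be a closed point of $T$. A closed point $c$ of $T_x^*$ outside $D$ corresponds to an integral one-dimensional closed subscheme of $T$, not contained in $D$, together with a point $v$ over $x$ on its normalization $C$. We have $k(c)=k(C)_v$. So the local symbols $\chi_v$ define a homomorphism
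\[\chi^x:Z_{n+1}(T_x^*,D)\to\Lambda.\]
\end{para}

\begin{thm}\label{thm:puncture}
The map $\chi^x$ is a character of weight $n+1$ on $(T_x^*,D)$.
\end{thm}

\begin{proof}
Let $C^*$ be a curve in $(T_x^*,D)$, and let $\beta=\{f,g_0,\ldots,g_n\}$ with $f\in G(C^*)$. Put $A=\sO^h_{T,x}$. There is a prime $\fq\subset A$ with $\dim A/\fq=2$ such that $C^*$ is the punctured spectrum of the normalization $A'$ of $A/\fq$ in $k(C^*)$.

Let $S_0\subset T$ be the closure of the image of $\fq$. The field $k(C^*)$ is algebraic over $k(S_0)$. Choose a finite subextension $F$ which contains the entries of $\beta$ and generates $k(C^*)$ over $\Frac(A/\fq)$. Let $S$ be the normalization of $S_0$ in $F$. Then $S\times_T\Spec A$ is the disjoint union of the henselizations of $S$ at the points over $x$, and $\Spec A'$ is one of them. So $A'=\sO^h_{S,y}$ for some $y$ over $x$.

The closed points of $C^*$ outside $D$ are the branches at $y$ of the horizontal prime divisors of $S$. By \eqref{eq:norm} we get $\chi^x(\partial_{C^*}\beta)=e_y(\beta)$. The condition $f\in G(C^*)$ is the hypothesis of Proposition \ref{prop:reciprocity}, so this element is zero.
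\end{proof}

\section{The inverse of the cycle map}\label{sec:inverse}

All cohomology is taken in the Nisnevich topology. In this section $(T,D)$ is a pair of dimension $d$, and $r=d+n$ with $n\ge1$.

\begin{para}\label{para:sheaves}
Let $\sK^M_q$ be the improved Milnor $K$-sheaf. It is generated by symbols of units. On regular schemes over a field it is resolved by its Gersten complex, see \cite[Proposition 10, Theorem 13]{Kerz}. Let $j:W\to T$ be the inclusion. Following \cite{RS18} we set
\[\sK^M_{q,T|D}=\Im\big(\Ker(\sO_T^\times\to\sO_D^\times)\otimes_\Z j_*\sK^M_{q-1,W}\to j_*\sK^M_{q,W}\big).\]

We also use a larger sheaf $\sG_q$, which is defined by conditions in codimension one. For $V$ connected and \'etale over $T$, the group $\sG_q(V)$ consists of those $\beta\in K_q(k(V))$ such that:
\begin{itemize}
\item the tame symbol of $\beta$ vanishes along each prime divisor not contained in $D$;
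\item $\beta$ lies in $U^{\ord_Y(D)}K_q(\Frac\sO^h_{V,Y})$ for each component $Y$ of $D$ on $V$.
\end{itemize}
The formation of $\sG_q$ commutes with pullback to $T_y^*$. The inclusion $\sK^M_{q,T|D}\subset\sG_q$ is an equality on $W$ and at the generic points of $D$. The Nisnevich cohomological dimension of a sheaf is bounded by the dimension of the points in its support \cite[(1.2.5)]{KS86}. Hence
\begin{equation}\label{eq:KG}
H^d(T,\sK^M_{r,T|D})\xrightarrow{\simeq}H^d(T,\sG_r).
\end{equation}
\end{para}

\begin{para}\label{para:coniveau}
For $y\in T$ of codimension $i$ put $H(y)=H^i_y(T,\sG_r)$. The coniveau spectral sequence gives a complex
\[\cdots\to\bigoplus_{y\in T^{(d-2)}}H(y)\xrightarrow{\partial}\bigoplus_{y\in T^{(d-1)}}H(y)\xrightarrow{\partial}\bigoplus_{y\in T^{(d)}}H(y),\]
whose last cokernel is $H^d(T,\sG_r)$. Its terms are as follows.
\begin{enumerate}[label=(\arabic*)]
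\item\label{con1} Over $W$ it is the Gersten complex, so that $H(y)=K_{r-i}(k(y))$. For $i=d$ this defines $\theta:Z_n(T,D)\to H^d(T,\sG_r)$.
\item\label{con2} If $y\in D$ and $i=1$, then $H(y)=K_r(L)/U^{\ord_y(D)}K_r(L)$ with $L=\Frac\sO^h_{T,y}$.
\item\label{con3} If $i\ge2$, then $H(y)=H^{i-1}(T_y^*,\sG_r)$.
\end{enumerate}
Let $y\in D$ and let $c$ be a closed point of $T_y^*$ outside $D$. We obtain a map
\[\partial_c:K_{r-i+1}(k(c))\to H(y),\]
which is the projection in case \ref{con2} and a component of $\theta$ for $T_y^*$ in case \ref{con3}. For $\xi\in W$ of codimension $i-1$, the component $H(\xi)\to H(y)$ of $\partial$ is the sum of the $\partial_c$ over the points $c$ lying over $\xi$.
\end{para}

\begin{lem}\label{lem:lift}
Let $y\in D$ have codimension $i$ and put $A=\sO^h_{T,y}$. Let $s_1,\ldots,s_{i-1}\in A$ define a closed subset $Z\subset\Spec A$ which meets $D$ exactly in the closed point. There are integers $\ell_c$, indexed by the generic points of $Z$, such that
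\[\sum_c\ell_c\,\partial_c(\sigma_{|c})=0\quad\text{for all }\sigma\in\sG_{r-i+1}(A).\]
If the $s_j$ are regular parameters at $c$, then $\ell_c=\pm1$.
\end{lem}

\begin{proof}
Each $s_j$ defines a class in $H^1_{\{s_j=0\}}(\Spec A,\sO^\times)$. Let $\ell_c$ be the image of their cup product in $H^{i-1}_c(\sK^M_{i-1})=\Z$. For regular parameters it is a generator. The cup product of these classes with $\sigma$ lies in $H^{i-1}_Z(\Spec A,\sG_r)$ and restricts to $\ell_c\,\sigma_{|c}$ at $c$, up to a sign independent of $c$. The assertion follows from the exact sequence
\[H^{i-1}_Z(\Spec A,\sG_r)\to\bigoplus_cH^{i-1}_c(\Spec A,\sG_r)\to H(y).\qedhere\]
\end{proof}

\begin{lem}\label{lem:continuity}
Let $y\in D$ have codimension $i$, let $c$ be a closed point of $T_y^*$ outside $D$, and let $g_1,\ldots,g_{r-i}\in k(c)^\times$. Then $\partial_c\{f,g_1,\ldots,g_{r-i}\}=0$ for all $f$ sufficiently close to $1$ in the discretely valued field $k(c)$.
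\end{lem}

\begin{proof}
Let $A=\sO^h_{T,y}$, let $\fp\subset A$ be the prime of $c$, and let $t$ be an equation of $D$. By multilinearity we may assume that the $g_j$ come from elements of $A\setminus\fp$. Let $g$ be their product.

By prime avoidance there are $s_1,\ldots,s_{i-1}\in\fp$ which generate $\fp A_\fp$ and which form, together with $tg$, a system of parameters of $A$. Indeed, a non-maximal prime containing $tg$ does not contain $\fp$. Choose $h\in A\setminus\fp$ vanishing on the other components of $Z=\{s_1=\cdots=s_{i-1}=0\}$.

For $a\in tghA$ consider $\sigma=\{1+a,g_1,\ldots,g_{r-i}\}$. It lies in $\sG_{r-i+1}(A)$, because $1+a$ is congruent to $1$ modulo $t$ and modulo each $g_j$. Its restriction to each generic point of $Z$ other than $c$ is zero. So $\partial_c(\sigma_{|c})=0$ by Lemma \ref{lem:lift}. Since $A/\fp$ has finite normalization, the image of $tghA$ in $k(c)$ is a neighbourhood of zero.
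\end{proof}

\begin{lem}\label{lem:move}
Let $y\in D$ have codimension $i$ and let $\alpha\in H(y)$. There is $\beta\in\bigoplus_{\xi\in W^{(i-1)}}H(\xi)$ such that $\alpha-\partial\beta$ has zero component at every point of $D$. In particular $\theta$ is surjective.
\end{lem}

\begin{proof}
The surjectivity of $\theta$ follows from the case $i=d$. We argue by induction on $i$, for all pairs. The group $H(y)$ is generated by the images of the maps $\partial_c$. For $i=1$ this is clear, and for $i\ge2$ it is the surjectivity of $\theta$ for $T^*_y$. So we may assume that $\alpha=\partial_c\{b_0,\ldots,b_{r-i}\}$.

Let $\xi\in W$ be the image of $c$. The closure of $\xi$ contains finitely many points $y'\in D$ of codimension $i$ in $T$. Hence there are finitely many points $c'\in T^*_{y'}$ over $\xi$. Their residue fields are the henselizations of $k(\xi)$ at distinct discrete valuations.

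By Lemma \ref{lem:continuity} we can replace $b_1,\ldots,b_{r-i}$, one at a time, by elements of $k(\xi)^\times$ without changing $\alpha$. Then choose $f\in k(\xi)^\times$ close to $b_0$ at $c$ and close to $1$ at all $c'\ne c$. By the same lemma, $\beta=\{f,b_1,\ldots,b_{r-i}\}$ has the required property.
\end{proof}

\begin{thm}\label{thm:factor}
Every character $\chi$ of weight $n\ge1$ on a pair $(T,D)$ of dimension $d$ factors uniquely through $\theta:Z_n(T,D)\to H^d(T,\sG_{d+n})$.
\end{thm}

\begin{proof}
Uniqueness holds by Lemma \ref{lem:move}. We prove existence by induction on $d$, for all $n\geq 1$. For each closed point $x$ we define $\psi_x:H(x)\to\Lambda$ as follows.
\begin{itemize}
\item If $x\in W$, then $\psi_x$ is the restriction of $\chi$.
\item If $x\in D$ and $d=1$, then $\psi_x$ is the local symbol $\chi_x$, using \ref{para:coniveau}\ref{con2}.
\item If $x\in D$ and $d\ge2$, then $\chi^x$ is a character of weight $n+1$ by Theorem \ref{thm:puncture}. By induction it factors through $H^{d-1}(T_x^*,\sG_{d+n})=H(x)$, and $\psi_x$ is the resulting map.
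\end{itemize}

We have to show that $\sum_x\psi_x$ kills $\partial\alpha$ for $\alpha\in H(y)$ and $y\in T^{(d-1)}$. Suppose first that $y\in W$, and let $C$ be the normalization of its closure. By construction the value on $\partial\alpha$ is $\sum_{v\in C}\chi_v(\alpha)$, which is zero by \eqref{eq:rec}. If $y\in D$, choose $\beta$ as in Lemma \ref{lem:move}. Then $\partial\alpha=\partial(\alpha-\partial\beta)$, and we are back in the first case.
\end{proof}

For the second part of Theorem \ref{thm:main} we need the following form of N\'eron's desingularization along a curve.

\begin{lem}\label{lem:neron}
Let $(X,D)$ be as in Theorem \ref{thm:main}, and let $C_0\subset X$ be an integral closed curve not contained in $D$. There is a modification $X'\to X$ as in \ref{thm:main}\ref{main2} with the following property. At every point of $D'$ on the strict transform of $C_0$, the scheme $X'$ is regular, with regular parameters $t,s_1,\ldots,s_{d-1}$ such that the $s_j$ define the strict transform and a power of $t$ defines $D'$.
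\end{lem}

\begin{proof}
We repeatedly blow up the points of the strict transform which lie over $D$, and normalize at the end. After finitely many steps the strict transform is regular at these points. Let $A$ be the local ring of the ambient scheme at one of them, $\fp$ the ideal of the curve, and $t\in A$ a lift of a uniformizer of $A/\fp$. After $N$ further steps the local ring $A_N$ is a localization of $A[\fp/t^N]$, and the curve has the ideal $\fp_N=(\fp/t^N)$.

Let $s_1,\ldots,s_{d-1}\in\fp$ give a basis of $\fp/\fp^2$ modulo torsion. For some $e$, the ideal $\fp$ is generated by the $s_j$ and by elements $u$ with $t^eu\in\fp^2$. For $N\ge e$ we get $u/t^N\in\fp_N^2$. So the $s_j/t^N$ generate $\fp_N$, and $A_N$ is regular. An equation of $D$ lies in $t^mA^\times+\fp$ for some $m$, and hence in $t^mA_N^\times$ for $N>m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
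The map $\psi_{X|D}$ exists and is unique by Proposition \ref{prop:pi}, Theorem \ref{thm:factor} and \eqref{eq:KG}. It is surjective because $\pi$ is.

\ref{main1}. We use the following result of \cite[\S3]{RS18}. For $X$ smooth and $D$ with simple normal crossing support, there is a cycle map $\Z(r)_{X|D}\to\sK^M_{r,X|D}[-r]$ in the derived category of Nisnevich sheaves. It is given over $W$ by the norm of the symbol of the cubical coordinates, and it induces an isomorphism
\[H^{d+r}_{\mathcal M,\Nis}(X|D,\Z(r))\xrightarrow{\simeq}H^d(X,\sK^M_{r,X|D}).\]
Let $cyc$ be the composition of \eqref{intro:descent} with this isomorphism. Then $cyc\circ\pi=\theta$, up to a sign depending on conventions. Since $\pi$ and $\theta$ are surjective, $cyc$ and $\pm\psi_{X|D}$ are inverse to each other. Hence \eqref{intro:descent} is bijective as well.

\ref{main2}. A cycle is admissible for $(X,D)$ if and only if it is admissible for $(X',D')$, so the two pairs have the same higher Chow groups. The pullback maps on cohomology are compatible with $\theta$, and hence with $\psi$. It remains to show that each generator $\partial_C\{y_1,\ldots,y_{n+1}\}$ of $\Ker\pi$ from \ref{para:CH} is killed by $\theta$ on some $X'$.

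Let $C_0\subset X$ be the image of $C$, and put $\beta=\Nm\{y_1,\ldots,y_{n+1}\}\in K_{n+1}(k(C_0))$. The modulus condition and \ref{para:filtration} show that $\beta\in U^{v(D)}K_{n+1}(k(C_0)_v)$ for all points $v$ over $D$ of the normalization of $C_0$.

Choose $X'$ as in Lemma \ref{lem:neron}. Let $x\in D'$ be a point of the strict transform, and let $v$ be the corresponding valuation. Put $A=\sO^h_{X',x}$. The group $U^{v(D)}K_{n+1}(k(C_0)_v)$ is generated by the restrictions of the symbols
\[\{1+a,g_1,\ldots,g_n\},\qquad a\in t^{v(D)}A,\quad g_j\in A^\times\cup\{t\}.\]
These symbols lie in $\sG_{n+1}(A)$. By Lemma \ref{lem:lift}, the component of $\partial\beta$ at $x$ is zero. Hence $\partial\beta=\partial_C\{y_1,\ldots,y_{n+1}\}$ in the complex of \ref{para:coniveau} for $X'$, and $\theta$ kills this element.
\end{proof}

\begin{rmk}
The place where the argument breaks down for $n=0$ is Claim \ref{claim:unit}, which is false for $K_1(F)$.
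\end{rmk}

\section{Additive cycles and two examples}

\begin{proof}[Proof of Corollary \ref{cor:additive}]
Put $X=Y\times\A^1$ and $r=e+n+1$, and identify $Y$ with $Y\times\{0\}$. By \cite[Corollary 2.10 and \S4]{RS18} there are exact sequences of Nisnevich sheaves
\begin{gather*}
0\to\sK^M_{r,X|Y}\to\sK^M_{r,X}\to\sK^M_{r,Y}\to0,\\
0\to\sK^M_{r,X|(m+1)Y}\to\sK^M_{r,X|Y}\to\bW_m\Omega^{r-1}_Y\to0.
\end{gather*}
The cohomology of $\sK^M_r$ is homotopy invariant. So the first sequence shows that $\sK^M_{r,X|Y}$ has no cohomology. The second then gives
\[H^e(Y,\bW_m\Omega_Y^{e+n})\cong H^{e+1}(X,\sK^M_{r,X|(m+1)Y}).\]
Now apply Theorem \ref{thm:main}\ref{main1}.
\end{proof}

In the examples $n=1$, and $\Omega^q$ denotes absolute differential forms.

\begin{ex}\label{ex:singular}
Let $k=\F_p(\lambda,\mu)$ and $X=\P^2_k$, with affine coordinates $x,y$. Let $D$ be the closure of the curve defined by $f=y^p-\lambda x^p$. We show that $\psi_{X|D}$ is not injective.

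We have $d\lambda\wedge df=0$, and therefore
\[d\lambda\wedge\dlog(1+fa)=f\,\frac{d\lambda\wedge da}{1+fa}.\]
It follows that for a section $\alpha$ of $\sK^M_{3,X|D}$, the form $f^{-1}d\lambda\wedge\dlog\alpha$ is regular in codimension one, and hence regular. We obtain a homomorphism
\[\tau:H^2(X,\sK^M_{3,X|D})\to H^2(X,\Omega^4_X)=\Omega^2_k.\]

The line $C=\{y=0\}$ meets $D$ only at the origin, with multiplicity $p$. Put $\beta=\{1-\lambda\mu x^p,x\}\in K_2(k(C))$. Then $\pi(\partial_C\beta)=0$ by Proposition \ref{prop:pi}. Up to sign, $\theta(\partial_C\beta)$ is the class of the component of $\partial\beta$ at the origin. This component is represented by the \v{C}ech cocycle $\{1+\mu f,x,y\}$ for the covering by $\{x\ne0\}$ and $\{y\ne0\}$. Hence
\[\tau(\theta(\partial_C\beta))=\pm\operatorname{Res}_0\Big(\frac{d\lambda\wedge d\mu}{1+\mu f}\wedge\frac{dx}{x}\wedge\frac{dy}{y}\Big)=\pm\,d\lambda\wedge d\mu\ne0.\]
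\end{ex}

\begin{ex}\label{ex:KS}
Let $k=\F_p(\mu)$, $X=\P^1_k$ and $D=p\cdot\{0\}$. Near $0$, the Kato--Saito sheaf $K_2^M(\sO_X,I_D)$ is generated by the symbols $\{1+x^pa,u\}$ with $u$ a unit \cite[Lemma 1.3.1]{KS86}. So $\alpha\mapsto x^{-p}\dlog\alpha$ maps this sheaf to $\Omega^2_X$, and induces
\[H^1(X,K^M_2(\sO_X,I_D))\to H^1(X,\Omega^2_X)=\Omega^1_k.\]
This map sends the class of $\partial_X\{1+\mu x^p,x\}\in\Ker\pi$ to $\pm d\mu\ne0$. Thus the classes of closed points do not define a cycle map from $\CH^2(X|D,1)$ to the cohomology of the Kato--Saito sheaf.
\end{ex}

\begin{thebibliography}{BKS23}

\bibitem[Akh04]{Akhtar} R.~Akhtar, \emph{Milnor $K$-theory of smooth varieties}, $K$-Theory \textbf{32} (2004).

\bibitem[BKS23]{BKS} F.~Binda, A.~Krishna, and S.~Saito, \emph{Bloch's formula for 0-cycles with modulus and higher-dimensional class field theory}, J. Algebraic Geom. \textbf{32} (2023).

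\bibitem[BS19]{BS19} F.~Binda and S.~Saito, \emph{Relative cycles with moduli and regulator maps}, J. Inst. Math. Jussieu \textbf{18} (2019).

\bibitem[Blo94]{Bloch94} S.~Bloch, \emph{The moving lemma for higher Chow groups}, J. Algebraic Geom. \textbf{3} (1994).

\bibitem[BE03]{BE03} S.~Bloch and H.~Esnault, \emph{The additive dilogarithm}, Doc. Math., Extra Vol. (2003).

\bibitem[BK86]{BK} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES \textbf{63} (1986).

\bibitem[GK]{GK-dual} R.~Gupta and A.~Krishna, \emph{Ramified class field theory and duality over finite fields}, preprint, 2021.

\bibitem[GK22]{GK-idele} R.~Gupta and A.~Krishna, \emph{Idele class groups with modulus}, Adv. Math. \textbf{404} (2022).

\bibitem[GKR]{GKR} R.~Gupta, A.~Krishna, and J.~Rathore, \emph{Tame class field theory over local fields}, to appear.

\bibitem[Kat83]{Kato83} K.~Kato, \emph{Residue homomorphisms in Milnor $K$-theory}, Galois groups and their representations, Adv. Stud. Pure Math., vol.~2, 1983.

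\bibitem[Kat86]{Kato86} K.~Kato, \emph{Milnor $K$-theory and the Chow group of zero cycles}, Contemp. Math., vol.~55, 1986.

\bibitem[KS86]{KS86} K.~Kato and S.~Saito, \emph{Global class field theory of arithmetic schemes}, Contemp. Math., vol.~55, 1986.

\bibitem[Ker10]{Kerz} M.~Kerz, \emph{Milnor $K$-theory of local rings with finite residue fields}, J. Algebraic Geom. \textbf{19} (2010).

\bibitem[KeS16]{KeS16} M.~Kerz and S.~Saito, \emph{Chow group of 0-cycles with modulus and higher-dimensional class field theory}, Duke Math. J. \textbf{165} (2016).

\bibitem[Mor12]{Morrow} M.~Morrow, \emph{Continuity of the norm map on Milnor $K$-theory}, J. $K$-Theory \textbf{9} (2012).

\bibitem[NS89]{NS} Yu.~P. Nesterenko and A.~A. Suslin, \emph{Homology of the general linear group over a local ring, and Milnor's $K$-theory}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989).

\bibitem[R\"ul07]{Ru07} K.~R\"ulling, \emph{The generalized de Rham--Witt complex over a field is a complex of zero-cycles}, J. Algebraic Geom. \textbf{16} (2007).

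\bibitem[RS18]{RS18} K.~R\"ulling and S.~Saito, \emph{Higher Chow groups with modulus and relative Milnor $K$-theory}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem[RSa]{RS-cyc} K.~R\"ulling and S.~Saito, \emph{Cycle class maps for Chow groups of zero-cycles with modulus}, arXiv preprint, 2021.

\bibitem[RSb]{RS-HLS} K.~R\"ulling and S.~Saito, \emph{Ramification theory of reciprocity sheaves, II: Higher local symbols}, Eur. J. Math. \textbf{9} (2023).

\bibitem[Ser59]{Serre} J.-P. Serre, \emph{Groupes alg\'ebriques et corps de classes}, Hermann, Paris, 1959.

\bibitem[Tot92]{Totaro} B.~Totaro, \emph{Milnor $K$-theory is the simplest part of algebraic $K$-theory}, $K$-Theory \textbf{6} (1992).

\end{thebibliography}

\end{document}
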